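\documentclass[11pt,reqno]{amsart}
\usepackage[hscale=0.72,vscale=0.77,centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{kor}[theorem]{Corollary}
\newtheorem*{claim}{Claim}
\theoremstyle{remark}
\newtheorem*{bem}{Remark}
\numberwithin{equation}{section}

\newcommand{\BR}{\mathbb R}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\CC}{\mathcal C}
\newcommand{\CR}{\mathcal R}
\newcommand{\ML}{\mathcal{ML}}
\newcommand{\FM}{\mathfrak m}
\newcommand{\FN}{\mathfrak n}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\PMap}{PMap}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\PSL}{PSL}

\begin{document}

\title{Counting the mapping classes which are not pseudo-Anosov}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
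We determine the asymptotic number of non-pseudo-Anosov mapping classes of
complexity at most $L$, where complexity is measured by quasi-conformal
distortion, Lipschitz distortion, or intersection numbers. If Teichm\"uller
space has real dimension $h\ge4$, this number is asymptotic to a positive
multiple of $L^{h-1}$, out of a total of order $L^h$. If $h=2$, it is
asymptotic to a multiple of $L\log L$. This sharpens a theorem of Erlandsson,
Souto and Tao and answers, for reducible elements, two questions of Dowdall
and Masur.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Sigma$ be a connected oriented hyperbolic surface of finite area, of
genus $g$ and with $r$ cusps, and suppose that $h=6g-6+2r$ is positive. We
write $\CR\subset\Map(\Sigma)$ for the set of mapping classes which are not
pseudo-Anosov. For a proper function $\rho:\Map(\Sigma)\to\BR_{\ge0}$ we set
$B^\rho(L)=\{\phi\text{ with }\rho(\phi)\le L\}$.

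Erlandsson, Souto and Tao \cite{EST} proved that the proportion of
$B^\rho(L)$ taken up by $\CR$ tends to $0$ for three kinds of functions. The
first two, $\rho_K(\phi)$ and $\rho_{\Lip}(\phi)$, are the infima of the
quasi-conformal dilatation and of the Lipschitz constant over the
representatives of $\phi$. The third is the intersection number
$\rho_{\sigma,\eta}(\phi)=\iota(\phi(\sigma),\eta)$, where $\sigma$ and $\eta$
are filling multicurves. Their argument gives no rate of convergence. We find
the exact rate. Since $\rho_K$ grows like the square of the other two
functions, we work with its square root.

\begin{theorem}\label{thm-main}
Let $\rho$ be one of $\sqrt{\rho_K}$, $\rho_{\Lip}$ and $\rho_{\sigma,\eta}$.
There are $a_\rho,b_\rho>0$ such that, as $L\to\infty$,
\[
|B^\rho(L)|\sim a_\rho L^h
\qquad\text{and}\qquad
|B^\rho(L)\cap\CR|\sim
\begin{cases}
b_\rho L^{h-1}&\text{if }h\ge4,\\
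b_\rho L\log L&\text{if }h=2.
\end{cases}
\]
If $h\ge 4$, all but $o(L^{h-1})$ elements of $B^\rho(L)\cap\CR$ have infinite
order and fix a simple curve.
\end{theorem}

The proof also allows for two different base points in Teichm\"uller space.

\begin{kor}\label{kor-teich}
Suppose that $h\ge4$, and let $X,X'$ be points in Teichm\"uller space. The
number of reducible mapping classes with $d_{\mathcal T}(\phi(X),X')\le R$ is
asymptotic to $b\,e^{(h-1)R}$ for some $b=b(X,X')>0$.
\end{kor}

\begin{bem}
For the Teichm\"uller metric, genericity of pseudo-Anosov elements is due to
Maher \cite{Maher}, and Yang \cite{Yang} obtained an exponential rate. The
closest earlier result is that of Dowdall and Masur \cite[Theorem 1.2]{DM}.
They show that the number in Corollary \ref{kor-teich} lies between constant
multiples of $e^{(h-1)R}$ and $e^{(h-1+\epsilon)R}$ for every $\epsilon>0$.
They ask whether $\epsilon$ can be removed, and whether one can get precise
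asymptotics. The corollary answers both questions for reducible elements. Our
proof does not use their results.

The growth of the whole ball $B^\rho(L)$ is essentially known
\cite{ABEM,Mir,RS}, and the case $h=2$ is an elementary count in $\PSL_2\BZ$.
Both are included for completeness. For word metrics, which we do not
consider, see \cite{Choi,DY}.
\end{bem}

As in \cite{EST}, intersection numbers can be replaced by general functions on
the space $\CC(\Sigma)$ of geodesic currents, and in that setting the constant
has a simple form. For a simple curve $\beta$, let $Z_\beta\subset\ML(\Sigma)$
be the set of measured laminations $\lambda$ with $\iota(\lambda,\beta)=0$. It
has dimension $h-1$ and carries a Thurston measure $\FM_\beta$, the scaling
limit of the counting measure on its integral points. For $A\subset\Sigma$
compact, $\CC_A(\Sigma)$ denotes the set of currents supported in $A$.

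\begin{theorem}\label{thm-currents}
Suppose that $h\ge4$. Let $\gamma_0$ be a filling multicurve, and let
$F:\CC(\Sigma)\to\BR_{\ge0}$ be continuous, homogeneous, and proper on each
$\CC_A(\Sigma)$. Then
\[
\lim_{L\to\infty}
\frac{|\{\phi\in\CR\text{ with }F(\phi(\gamma_0))\le L\}|}{L^{h-1}}
=\sum_\beta\kappa_\beta\cdot\FM_\beta(\{\iota(\cdot,\gamma_0)\le1\})
\cdot\FM_\beta(\{F\le1\}).
\]
The sum runs over all simple curves and converges, and $\kappa_\beta>0$ depends
only on the topological type of $\beta$.
\end{theorem}

The corresponding statement in \cite[Theorem 1.2]{EST} is that the numerator is
$o(L^h)$.

Here is an outline of the proof. The term indexed by $\beta$ counts the
elements of the stabilizer $G_\beta$ of $\beta$. We compute it from
Mirzakhani's curve counting theorem, applied to the components of
$\Sigma\setminus\beta$. The difficulty is to show that, up to a small error,
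finitely many stabilizers account for all of $\CR$. An element $\phi\in\CR$
need not fix any curve, and its invariant multicurves can be very long. We do
not try to bound their length. We use them only to build a weighted multicurve
$\mu$ for which $\iota(\mu,\mu)$ and $\iota(\phi(\mu),\mu)$ are bounded. A
lemma of Bowditch then produces a simple curve $\beta$ dominated by $\mu$. This
lets us encode $\phi$ by a pair of integral laminations which have length about
$\sqrt L$ and are almost disjoint from $\beta$. There are at most a constant
times $V(\beta)^2L^{h-1}$ such pairs, where $V(\beta)$ is the measure of the
unit ball in $Z_\beta$, and $\sum_\beta V(\beta)^2$ converges. Finally we show
that, for fixed $\beta$, almost all the elements encoded in this way do fix
$\beta$.

\begin{bem}
We obtain no error term in Theorem \ref{thm-main}. Nor do we address the
questions of \cite{DM} about elements of finite order. For these we only prove
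that their number is $o(L^{h-1})$, while \cite{DM} gives $O(L^{h/2+\epsilon})$.
\end{bem}

\section{Bowditch's lemma}\label{sec-bowditch}

Curves are always essential and non-peripheral. By a \emph{system} we mean a
finite sum of simple curves with positive weights; the curves may cross each
other. Fix a filling multicurve $\omega$ whose components are simple, and set
\[
\ell(\cdot)=\iota(\cdot,\omega),\qquad
\|\phi\|=\ell(\phi\omega)=\|\phi^{-1}\|,\qquad
B(L)=\{\phi\text{ with }\|\phi\|\le L\}.
\]
We refer to $\ell$ as length. We have $|B(L)|\lesssim L^h$, see \cite{Mir,ES}.
Unless we say otherwise, the constants implicit in $\lesssim$, $\asymp$ and
$O(\cdot)$ depend only on $\Sigma$ and $\omega$. From here to the end of
Section \ref{sec-technical} we assume that $h\ge4$.

The following is Lemma 4.1 of \cite{Bow}; compare \cite[Lemma 5.1]{MM}.

\begin{theorem}[Bowditch]\label{thm-bowditch}
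Let $\mu_1$ and $\mu_2$ be weighted simple curves with $\iota(\mu_1,\mu_2)>0$.
There is a simple curve $\beta$ such that
\[
\iota(\beta,\alpha)\lesssim
\frac{\iota(\mu_1+\mu_2,\alpha)}{\sqrt{\iota(\mu_1,\mu_2)}}
\qquad\text{for every simple curve }\alpha.
\]
\end{theorem}

We also need a well-known variant of Bers's theorem.

\begin{lemma}\label{lem-bers}
For every filling system $\mu$ there is a pants decomposition $P$ with
$\iota(P,\mu)\lesssim\sqrt{\iota(\mu,\mu)}$.
\end{lemma}

\begin{proof}
Put $\mu$ in general and minimal position. The dual cell decomposition has one
quadrilateral for each crossing, and we can take the punctures to be among its
vertices. If the two curves at a crossing have weights $w$ and $w'$, make the
quadrilateral a Euclidean $w\times w'$ rectangle, in such a way that the
rectangles along a curve of weight $w$ form a cylinder of height $w$. The
resulting flat metric has area $\frac12\iota(\mu,\mu)$, and every closed curve
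$c$ has flat length at least $\iota(c,\mu)/\sqrt2$.

The underlying Riemann surface has a pants decomposition of bounded hyperbolic
length \cite[Chapter 5]{Buser}, and hence of bounded extremal length
\cite{Maskit}. Its flat length is therefore at most a constant times the square
root of the area.
\end{proof}

We now apply these two results to elements of $\CR$. Given $L\ge1$ and a simple
curve $\beta$, we will always write
\[
M=\sqrt L\qquad\text{and}\qquad\mu_\beta=\beta+\tfrac1M\,\omega.
\]

\begin{prop}\label{prop-data}
There is $C_1\ge1$ with the following property. To all but $O(L^{h/2})$
elements $\phi\in\CR\cap B(L)$ one can assign a weighted simple curve $\xi$, a
simple curve $\beta$, and pants decompositions $P^-$ and $P^+=\phi(P^-)$ such
that
\begin{enumerate}
\item $\ell(\xi)=1$ and $\ell(\phi\xi)\le1$,
\item $\ell(\beta)\le C_1M$ and $\iota(\phi\mu_\beta,\mu_\beta)\le C_1$,
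\item $\iota(P^\pm,\mu_\beta)\le C_1$ and $\iota(P^\pm,\xi)\le C_1/M$.
\end{enumerate}
\end{prop}

\begin{proof}
We first find a $\phi$-invariant multicurve $\Gamma$, with boundedly many
components, all simple, such that
\begin{equation}\label{eq-Gamma}
\iota(\Gamma,\Gamma)\lesssim\ell(\Gamma)^2/L.
\end{equation}
If $\phi$ is reducible, take a reducing multicurve. Otherwise $\phi$ has finite
order, so $\phi=\psi\phi_0\psi^{-1}$ with $\phi_0$ in a fixed finite set
\cite[Chapter 7]{FM}. We discard the $O(M^h)$ elements for which one can take
$\|\psi\|\le M$. For the others, let $\Gamma$ be the union of the multicurves
$\psi\phi_0^j(\omega)$, $j\in\BZ$. Then $\iota(\Gamma,\Gamma)\lesssim1$ and
$\ell(\Gamma)\ge\|\psi\|>M$, which gives \eqref{eq-Gamma}.

Let $\xi$ be a longest component of $\Gamma$, scaled to have length $1$. Then
$\ell(\phi^{\pm1}\xi)\le1$ and $\iota(\phi\xi,\xi)\lesssim1/L$. Set
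$\mu=M\xi+\frac1M\omega$. We have $\iota(\mu,\mu)\lesssim1$ and
\[
\iota(\phi\mu,\mu)=L\,\iota(\phi\xi,\xi)+\ell(\phi\xi)+\ell(\phi^{-1}\xi)
+\frac{\|\phi\|}{L}\lesssim1.
\]
Some component $\omega_i$ of $\omega$ satisfies $\iota(\xi,\omega_i)\gtrsim1$.
Theorem \ref{thm-bowditch}, applied to $M\xi$ and $\frac1M\omega_i$, gives a
simple curve $\beta$ with
\begin{equation}\label{eq-dominated}
\iota(\mu_\beta,\theta)\lesssim\iota(\mu,\theta)
\qquad\text{for every system }\theta.
\end{equation}
Taking $\theta=\omega$ we get $\ell(\beta)\lesssim M$. Using
\eqref{eq-dominated} twice we get
\[
\iota(\phi\mu_\beta,\mu_\beta)\lesssim\iota(\phi\mu_\beta,\mu)
=\iota(\mu_\beta,\phi^{-1}\mu)\lesssim\iota(\mu,\phi^{-1}\mu)\lesssim1.
\]
Finally, $\mu+\phi\mu$ has bounded self-intersection number, so Lemma
\ref{lem-bers} gives a pants decomposition $P^+$ with
$\iota(P^+,\mu+\phi\mu)\lesssim1$. With $P^-=\phi^{-1}(P^+)$ this says that
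$\iota(P^\pm,\mu)\lesssim1$. Now (3) follows from the definition of $\mu$ and
from \eqref{eq-dominated}.
\end{proof}

\section{Laminations}\label{sec-laminations}

In this section we collect some standard facts, and then count the integral
laminations which are disjoint, or almost disjoint, from a given simple
multicurve.

\subsection*{Properties of currents and laminations}

We write $\ML_\BZ$ for the set of simple multicurves with integral weights. A
non-zero measured lamination in a surface $Y$ will be called \emph{uniquely
ergodic} if it is not a weighted curve and the only laminations in $Y$ having
zero intersection with it are its multiples. General references for the
following list are \cite{ES} and \cite{PH}.

\begin{enumerate}
\item[(F1)] For $A$ compact, $\iota$ is continuous on $\CC_A(\Sigma)$. On this
set $\ell$ is proper, and is comparable to hyperbolic length and to
$\iota(\cdot,\gamma_0)$ for any filling multicurve $\gamma_0$. All systems, all
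measured laminations, and the orbit of any given multicurve lie in some
$\CC_A(\Sigma)$. In particular $\ell(\phi\lambda)\lesssim\|\phi\|\,\ell(\lambda)$
for systems and laminations $\lambda$. Measured laminations are the compactly
supported currents of self-intersection zero, and they are determined by their
intersection numbers with simple curves.

\item[(F2)] A pants decomposition $Q$ gives Dehn--Thurston coordinates
$(m_\alpha,t_\alpha)_{\alpha\in Q}$. They identify $\ML(\Sigma)$ with a product
of $h/2$ copies of $(\BR_{\ge0}\times\BR)/((0,t)\sim(0,-t))$. Here
$m_\alpha=\iota(\cdot,\alpha)$, and if $m_\alpha=0$ then $|t_\alpha|$ is the
weight of $\alpha$. Points of $\ML_\BZ$ have integer coordinates, and every
point with even coordinates is in $\ML_\BZ$. Intersection with a fixed simple
curve is piecewise linear, with finitely many pieces.

\item[(F3)] If $d_Q$ is the $\ell^1$-distance in these coordinates, then
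\[
|\iota(\lambda,\theta)-\iota(\lambda',\theta)|\lesssim_Q
d_Q(\lambda,\lambda')\,\ell(\theta)
\]
for all $\lambda,\lambda'\in\ML(\Sigma)$ and all systems $\theta$
\cite{Rees,LS}.

\item[(F4)] For $\beta\in Q$, the Dehn twist $D_\beta$ adds $m_\beta$ to
$t_\beta$. Each strand of a simple curve crossing $\beta$ winds
$t_\beta/m_\beta+O_Q(1)$ times around $\beta$. Hence the values of
$t_\beta/m_\beta$ at two such curves $\alpha,\alpha'$ differ by at most
$\iota(\alpha,\alpha')+O_Q(1)$.

\item[(F5)] If $D=\prod D_{\alpha_i}^{n_i}$ is a product of twists along
distinct disjoint curves, then
\[
\sum_i(|n_i|-2)\,\iota(\theta,\alpha_i)\,\iota(\alpha_i,\theta')
\le\iota(D\theta,\theta')+\iota(\theta,\theta')
\]
for all simple curves $\theta,\theta'$, and thus for all systems
\cite[Lemma 4.2]{Ivanov}.

\item[(F6)] If $\ML(Y)$ has positive dimension, then almost every lamination
is uniquely ergodic with respect to the Thurston measure $\FM_Y$, and the pure
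mapping class group $\PMap(Y)$ acts ergodically \cite{Masur1,Masur2,ES}.
\end{enumerate}

Given a simple curve $\beta$, we denote by $Y_j$ those components of
$\Sigma\setminus\beta$ which are not pairs of pants. Since $h\ge4$, there are
one or two of them. The dimensions $h_j$ of the spaces $\ML(Y_j)$ add up to
$h-2$. Every $x\in Z_\beta$ is uniquely of the form $\sum x_j+t\beta$ with
$x_j\in\ML(Y_j)$ and $t\ge0$. We normalize all Thurston measures as scaling
limits of counting measures, so that $\FM_\beta$ is the product of the
$\FM_{Y_j}$ and of $dt$. Note that $\beta$ cuts any simple curve crossing it
into arcs, at least half of which lie in $\bigcup Y_j$.

Let $a\subset Y_j$ be an essential simple arc with both ends on $\beta$. Take a
regular neighborhood in $Y_j$ of the union of $a$ and the sides of $\beta$
which it touches. Let $\nu_a$ be the sum of those boundary components of this
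neighborhood which are essential and non-peripheral in $Y_j$. It is non-zero
because $Y_j$ is not a pair of pants. For a simple curve $\alpha$ in minimal
position with $\beta$ we have
\begin{equation}\label{eq-surgery}
\iota(\nu_a,\alpha)\le2|a\cap\alpha|+2\iota(\beta,\alpha),
\qquad\text{and}\qquad
\iota(a,\alpha)\le\iota(\nu_a,\alpha)\ \text{ if }\alpha\subset Y_j.
\end{equation}
The first inequality holds by construction. For the second, the neighborhood
is a pair of pants, and each arc of $\alpha$ in it has two ends on $\nu_a$ and
need not cross $a$ more than twice.

\subsection*{Laminations disjoint from a multicurve}

Let $\Delta$ be a union of $k$ distinct disjoint simple curves. Set
\[
Z_\Delta=\{\lambda\in\ML(\Sigma)\text{ with }\iota(\lambda,\Delta)=0\},\qquad
\FM_\Delta=\lim_{u\to\infty}\frac1{u^{h-k}}
\sum_{\lambda\in Z_\Delta\cap\ML_\BZ}\delta_{\frac1u\lambda},
\]
and $V(\Delta)=\FM_\Delta(\{\ell\le1\})$. In coordinates for a pants
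decomposition containing $\Delta$, the measure $\FM_\Delta$ is a multiple of
Lebesgue measure.

\begin{prop}\label{prop-lattice}
There is a constant $C_0$ such that the following hold.
\begin{enumerate}
\item If $C\ge1$ and $\ell(\Delta)\le Cu$, then the number of
$\lambda\in\ML_\BZ$ with $\iota(\lambda,\Delta)\le C$ and $\ell(\lambda)\le Cu$
is $\lesssim_C V(\Delta)u^{h-k}$.
\item If $\ell(\Delta)\le u$, then the number of
$\lambda\in Z_\Delta\cap\ML_\BZ$ with $\ell(\lambda)\le C_0u$ is
$\gtrsim V(\Delta)u^{h-k}$.
\item $V(\beta)\lesssim\ell(\beta)^{-2}$ for every simple curve $\beta$.
\end{enumerate}
\end{prop}

\begin{proof}
Realize $\Delta$ and $\omega$ by geodesics, slightly perturbed into general
position, and omit the components of $\omega$ which belong to $\Delta$. Then
$\Delta$ cuts $\omega$ into $\ell(\Delta)$ arcs and some closed curves. Only
boundedly many of these pieces cross another piece. The remaining arcs are
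disjoint, so they fall into boundedly many isotopy classes in
$\Sigma\setminus\Delta$, and we keep only one from each class. Let $\Theta$ be
the union of $\Delta$ and all the pieces which are left.

The graph $\Theta$ has boundedly many edges, and its hyperbolic length is
$\lesssim\ell(\Delta)$. It fills $\Sigma$, because a curve missing $\Theta$
could be isotoped off $\omega$. There are finitely many such graphs up to
homeomorphism. So $(\Theta,\Delta)=\psi(\Theta_0,\Delta_0)$, where
$\psi\in\Map(\Sigma)$ and $(\Theta_0,\Delta_0)$ belongs to a fixed finite list.
As $\omega$ is homotopic to a union of loops in $\Theta_0$ of bounded
combinatorial length, we have $\|\psi\|\lesssim\ell(\Delta)$.

Work in coordinates for a fixed pants decomposition containing $\Delta_0$. By
(F3), the homogeneous function $f=\ell\circ\psi=\iota(\cdot,\psi^{-1}\omega)$
is Lipschitz with constant $O(\ell(\Delta))$. Moreover
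$\FM_{\Delta_0}(\{f\le u\})=V(\Delta)u^{h-k}$.

If $\lambda$ is as in (1), replace by $0$ the coordinates $m_\alpha$,
$\alpha\in\Delta_0$, of $\psi^{-1}\lambda$. This is a boundedly-many-to-one map
to points of $Z_{\Delta_0}$ with integer coordinates. The unit balls in
$Z_{\Delta_0}$ around the image points have bounded overlap, and
$f\lesssim_Cu$ on them. This proves (1). Conversely, each point of
$Z_{\Delta_0}$ with $f\le u$ is at bounded distance from a point of
$Z_{\Delta_0}\cap\ML_\BZ$, at which $f\lesssim u$. This proves (2).

Now let $\Delta=\beta$. At least half of the $\ell(\beta)$ arcs of $\omega$ lie
in $\bigcup Y_j$. So one of the arcs $a\subset\Theta$ lies in some $Y_j$ and is
isotopic to $\gtrsim\ell(\beta)$ arcs of $\omega$. For a simple curve $\lambda$
in $\bigcup Y_j$ we have
\[
\ell(\beta)\,\iota(\lambda,\nu_a)\lesssim\ell(\lambda)
\qquad\text{and}\qquad
\ell(\psi^{-1}\lambda)\lesssim\ell(\lambda).
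\]
The first bound follows from \eqref{eq-surgery}. The second holds because
$\psi^{-1}\lambda$ has a representative meeting the filling graph $\Theta_0$ at
most $\ell(\lambda)$ times. By continuity, both bounds hold for all
$\lambda\in\prod\ML(Y_j)$.

Thus $\psi^{-1}$ maps the unit ball of $\prod\ML(Y_j)$ into the part of a fixed
compact set on which $\iota(\cdot,\psi^{-1}\nu_a)\lesssim1/\ell(\beta)$. This
function belongs to a finite list, is piecewise linear, and is positive almost
everywhere. Hence the unit ball has measure $\lesssim1/\ell(\beta)$. Since
$\ell(t\beta)\le1$ means $t\le1/\ell(\beta)$, we get (3).
\end{proof}

\begin{kor}\label{kor-sums}
For $T\ge1$ we have $\sum_{\ell(\beta)>T}V(\beta)^2\lesssim1/T$. Moreover, for
each simple curve $\beta$ and each $u\ge\ell(\beta)$ we have
$\sum_\alpha V(\alpha+\beta)\lesssim u$, where $\alpha$ runs over the simple
curves with $\ell(\alpha)\le u$ which are disjoint and distinct from $\beta$.
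\end{kor}

\begin{proof}
The map $(\beta,\lambda)\mapsto\beta+\lambda$, defined for
$\lambda\in Z_\beta\cap\ML_\BZ$, is at most $(h/2)$-to-one. There are $O(u^h)$
elements of $\ML_\BZ$ of length $O(u)$. So part (2) of Proposition
\ref{prop-lattice} gives $\sum_{\ell(\beta)\le u}V(\beta)\lesssim u$. By part
(3),
\[
\sum_{u<\ell(\beta)\le2u}V(\beta)^2\lesssim\frac1u,
\]
and the first claim follows by summing over $u=2^iT$.

For the second claim, map $(\alpha,\lambda)$ with
$\lambda\in Z_{\alpha+\beta}\cap\ML_\BZ$ to $\alpha+\lambda\in Z_\beta$. Parts
(1) and (2) give
$\sum_\alpha V(\alpha+\beta)u^{h-2}\lesssim V(\beta)u^{h-1}\lesssim u^{h-1}$.
\end{proof}

\section{A technical result}\label{sec-technical}

The goal of this section is to reduce the count of $\CR$ to that of finitely
many stabilizers.

\begin{prop}\label{prop-tail}
For every $T\ge1$ we have
\[
\limsup_{L\to\infty}\frac1{L^{h-1}}
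\Big|(\CR\cap B(L))\setminus\bigcup_{\ell(\beta)\le T}G_\beta\Big|
\lesssim\frac1T.
\]
\end{prop}

For each $L$, fix an assignment as in Proposition \ref{prop-data}, and let
$\CR_\beta(L)$ be the set of elements to which the curve $\beta$ is assigned.
Set $C_2=hC_1/2$ and
\[
\Lambda_\beta(L)=\{\lambda\in\ML_\BZ\text{ with }\iota(\lambda,\mu_\beta)\le C_2\}.
\]
Elements of $\Lambda_\beta(L)$ satisfy $\iota(\lambda,\beta)\le C_2$ and
$\ell(\lambda)\le C_2M$. If $\CR_\beta(L)$ is not empty, then
$\ell(\beta)\le C_1M$, and Proposition \ref{prop-lattice} gives
$|\Lambda_\beta(L)|\lesssim V(\beta)M^{h-1}$.

\begin{lemma}\label{lem-code}
There is a map $\phi\mapsto(\lambda^-,\lambda^+)$ from $\CR_\beta(L)$ to
$\Lambda_\beta(L)^2$, with fibers of size $O(1)$, such that the support of
$\lambda^\pm$ is the pants decomposition $P^\pm$ assigned to $\phi$. In
particular,
\[
|\CR_\beta(L)|\lesssim V(\beta)^2L^{h-1}.
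\]
\end{lemma}

\begin{proof}
Fix a pair $(P^-,P^+)$ which is assigned to some element of $\CR_\beta(L)$. For
a component $\alpha$ of $P^\pm$ set $w(\alpha)=C_1/\iota(\alpha,\mu_\beta)$, so
that $w(\alpha)\ge1$. Giving each $\alpha$ an integer weight in $[1,w(\alpha)]$
produces an element of $\Lambda_\beta(L)$. So the number of pairs in
$\Lambda_\beta(L)^2$ with supports $(P^-,P^+)$ is at least a constant times
\[
N=\prod_{\alpha\in P^-}w(\alpha)\prod_{\alpha\in P^+}w(\alpha).
\]
It suffices to show that $(P^-,P^+)$ is assigned to $O(N)$ elements of
$\CR_\beta(L)$.

These elements lie in boundedly many cosets of the group generated by the
twists along the components $\alpha_i$ of $P^+$. Let $\phi$ and
$\prod D_{\alpha_i}^{n_i}\circ\phi$ be two of them. Apply (F5) with
$\theta=\phi\mu_\beta$ and $\theta'=\mu_\beta$. By Proposition \ref{prop-data}
(2) we get
\[
\sum_i(|n_i|-2)\,\iota(\phi^{-1}\alpha_i,\mu_\beta)\,\iota(\alpha_i,\mu_\beta)
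\le2C_1.
\]
All the intersection numbers here are at most $C_1$. It follows that
$|n_i|\lesssim w(\phi^{-1}\alpha_i)\,w(\alpha_i)$ for each $i$, which leaves
$O(N)$ possibilities for $(n_i)$.
\end{proof}

Together with Corollary \ref{kor-sums}, this already shows that
$|\CR\cap B(L)|\lesssim L^{h-1}$. To get asymptotics we need to know that the
curve assigned to $\phi$ is usually fixed by $\phi$.

\begin{lemma}\label{lem-fix}
For every simple curve $\beta$ we have
$|\CR_\beta(L)\setminus G_\beta|=o(L^{h-1})$.
\end{lemma}

\begin{proof}
Fix $s>C_2$. Say that $\lambda\in\Lambda_\beta(L)$ is \emph{heavy} if it has a
component $\alpha\ne\beta$ of weight more than $s$. In that case
$\iota(\alpha,\mu_\beta)<C_2/s<1$, so $\alpha$ is disjoint from $\beta$ and
$\ell(\alpha)\le C_2M/s$. Apply Proposition \ref{prop-lattice} (1) to
$\Delta=\alpha+\beta$ and sum over $\alpha$ using Corollary \ref{kor-sums}. For
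large $L$, we find that there are $O(M^{h-1}/s)$ heavy elements. By Lemma
\ref{lem-code}, there are $O(L^{h-1}/s)$ elements of $\CR_\beta(L)$ for which
$\lambda^-$ or $\lambda^+$ is heavy. Call the other elements \emph{light}.
Since $s$ is arbitrary, it is enough to show that $\CR_\beta(L)\setminus G_\beta$
has $o(L^{h-1})$ light elements.

Say that $(x^-,x^+)\in Z_\beta^2$ is \emph{generic} if, for every $j$, the
laminations $x_j^-$ and $x_j^+$ are uniquely ergodic in $Y_j$ and are not
multiples of each other. By (F6), almost every pair is generic.

\begin{claim}
Let $L_n\to\infty$, and let $\phi_n\in\CR_\beta(L_n)\setminus G_\beta$ be
light. If $\frac1{M_n}(\lambda_n^-,\lambda_n^+)$ converges to $(x^-,x^+)$, then
$(x^-,x^+)$ is not generic.
\end{claim}

Granting the claim, the set $E$ of all such limits is a compact null subset of
$Z_\beta^2$. In coordinates for a pants decomposition containing $\beta$, the
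pairs $(\lambda^-,\lambda^+)$ to be counted are integer points at bounded
distance from $Z_\beta^2$ and at distance $o(M)$ from $M\cdot E$. As
$Z_\beta^2$ has dimension $2h-2$, there are $o(M^{2h-2})$ such points. The lemma
then follows from Lemma \ref{lem-code}.

To prove the claim, suppose that the limit is generic. We take $n$ large, drop
it from the notation, and allow constants to depend on $\beta$, $s$ and
$x^\pm$. Write $P=P^-+P^+$. Choose in each $Y_j$ a filling multicurve
$\gamma_j$ with simple components, and set $\gamma=\sum\gamma_j$.

Every non-zero $\nu\in\ML(Y_j)$ meets $x^-+x^+$. By compactness,
$M\,\ell(\nu)\lesssim\iota(\nu,\lambda^-+\lambda^+)$ for all such $\nu$. Since
$\phi$ is light and $\nu$ misses $\beta$, this gives
\begin{equation}\label{eq-fills}
M\,\ell(\nu)\lesssim\iota(\nu,P)\qquad\text{for all }\nu\in\ML(Y_j).
\end{equation}
We deduce that every simple curve $\alpha$ satisfies
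\begin{equation}\label{eq-fills2}
M\,\iota(\alpha,\beta+\gamma)\lesssim\iota(\alpha,P).
\end{equation}
If $\alpha$ is disjoint from $\beta$, this follows directly from
\eqref{eq-fills}. Otherwise take geodesic representatives, count only
transverse intersections, and let $a$ be an arc of $\alpha\setminus\beta$ lying
in some $Y_j$. From \eqref{eq-surgery} and \eqref{eq-fills} we get
\[
M(1+|a\cap\gamma|)\lesssim M\,\ell(\nu_a)\lesssim\iota(\nu_a,P)
\le2|a\cap P|+2\iota(\beta,P).
\]
The last term is at most $4C_1$, so it can be absorbed in the left side. Summing
over $a$ gives \eqref{eq-fills2}.

Apply \eqref{eq-fills2} to the weighted curve $\xi$ assigned to $\phi$. By
Proposition \ref{prop-data} (3),
\[
\iota(\xi,\beta+\gamma)\lesssim\frac1{M^2}=\frac1L.
\]
The function $\iota(\cdot,\beta+\gamma)$ and the distance to the ray
$\BR_{\ge0}\beta$ are homogeneous, piecewise linear, and have the same zero
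set. They are therefore comparable. So $\xi$ is at distance $O(1/L)$ from a
point $u\beta$, and $u\asymp1$ because $\ell(\xi)=1$. Now (F3) and Proposition
\ref{prop-data} (1) give
\[
u\,\ell(\phi\beta)=\iota(u\beta,\phi^{-1}\omega)
\le\iota(\xi,\phi^{-1}\omega)+O\Big(\frac{\|\phi\|}L\Big)\lesssim1.
\]
Passing to a subsequence, we can thus assume that $\phi(\beta)$ is a fixed
curve $\beta'\ne\beta$.

If $\beta'$ is disjoint from $\beta$, set $\nu=\beta'$. Otherwise set
$\nu=\nu_a$, where $a$ is an arc of $\beta'\setminus\beta$ lying in some $Y_j$.
In both cases $\nu$ is a fixed non-empty simple multicurve in some $Y_j$, and
\[
\iota(\nu,P^+)\le2\iota(\beta',P^+)+2\iota(\beta,P^+)
=2\iota(\beta,P^-)+2\iota(\beta,P^+)\le4C_1.
\]
Hence $\iota(\nu,\lambda^+)\le4C_1s$, and in the limit $\iota(\nu,x^+)=0$. This
is impossible because $x_j^+$ is uniquely ergodic.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-tail}]
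Proposition \ref{prop-data} leaves out $O(L^{h/2})$ elements, and $h/2<h-1$.
Every other element to be counted lies either in $\CR_\beta(L)\setminus G_\beta$
for one of the finitely many $\beta$ with $\ell(\beta)\le T$, or in
$\CR_\beta(L)$ for some $\beta$ with $\ell(\beta)>T$. By Lemma \ref{lem-fix},
there are $o(L^{h-1})$ elements of the first kind. By Lemma \ref{lem-code} and
Corollary \ref{kor-sums}, there are $O(L^{h-1}/T)$ of the second.
\end{proof}

\section{Stabilizers of curves}\label{sec-stabilizers}

We now count the elements of a single stabilizer. To treat all the functions
from the introduction at once, we say that $\rho$ is a \emph{gauge} if it has
one of the two forms
\[
\text{(I)}\quad\rho(\phi)=F(\phi\gamma_0),
\qquad\qquad
\text{(II)}\quad\rho(\phi)=\max_{\lambda\in\ML(\Sigma)\setminus\{0\}}
\frac{f_2(\phi\lambda)}{f_1(\lambda)}.
\]
Here $F$ and $\gamma_0$ are as in Theorem \ref{thm-currents}, and $f_1,f_2$ are
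continuous homogeneous functions on $\ML(\Sigma)$ which are positive away from
$0$. By (F1), every gauge satisfies $\rho(\phi)\asymp_\rho\|\phi\|$.

\subsection*{Limits of mapping classes}

Consider a map of the form $W=\sum_i\iota(\cdot,u_i)\,v_i$, where the sum is
finite and where $\sum u_i$ and $\sum v_i$ are measured laminations. We write
$\phi_n/L_n\to W$ if $L_n\to\infty$ and $\frac1{L_n}\phi_n(\alpha)\to W(\alpha)$
for every simple curve $\alpha$. For a gauge $\rho$, we define $\rho(W)$ by
putting $W$ in place of $\phi$ in (I) or (II).

\begin{lemma}\label{lem-gauge}
If $\phi_n/L_n\to W$, then $\rho(\phi_n)/L_n\to\rho(W)$ for every gauge $\rho$.
\end{lemma}

\begin{proof}
We have $\|\phi_n\|=O(L_n)$. Testing against simple curves shows that
$\frac1{L_n}\phi_n^{-1}(\alpha)$ converges to
$W^*(\alpha)=\sum\iota(\alpha,v_i)u_i$ for every simple curve $\alpha$. Let
$\lambda_n\to\lambda$ be either a convergent sequence in $\ML(\Sigma)$ or the
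constant sequence $\gamma_0$. The sequence $\frac1{L_n}\phi_n(\lambda_n)$ is
precompact, and its accumulation points are measured laminations. Moreover,
\[
\iota\Big(\frac1{L_n}\phi_n\lambda_n,\alpha\Big)
=\iota\Big(\lambda_n,\frac1{L_n}\phi_n^{-1}\alpha\Big)
\longrightarrow\iota(\lambda,W^*\alpha)=\iota(W\lambda,\alpha).
\]
So it converges to $W(\lambda)$. Thus $\frac1{L_n}\phi_n$ converges to $W$ at
$\gamma_0$, and uniformly on compact subsets of $\ML(\Sigma)$.
\end{proof}

\subsection*{Equidistribution}

Let $Y$ be a finite type surface with $h_Y=\dim\ML(Y)>0$. We fix a filling
multicurve $\gamma_Y$ with simple components, making one choice for each
topological type of $Y$. We use Mirzakhani's curve counting theorem \cite{Mir}
in the form proved in \cite[Theorem 8.1]{ES}.

\begin{theorem}[Mirzakhani, Erlandsson--Souto]\label{thm-mirzakhani}
There is $c_Y>0$ such that
\[
\lim_{L\to\infty}\frac1{L^{h_Y}}\sum_{\phi\in\PMap(Y)}
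\delta_{\frac1L\phi(\gamma_Y)}=c_Y\,\FM_Y
\]
in the weak-* topology on Radon measures on $\CC(Y)$.
\end{theorem}

We need to keep track of $\phi$ and $\phi^{-1}$ simultaneously. The next lemma
is a variant of the main theorem of \cite{ES2}, and its proof uses ergodicity
in a similar way. Set $\kappa_Y=c_Y/\FM_Y(\{\iota(\cdot,\gamma_Y)\le1\})$, and
define a measure $q_Y$ on the space of projective laminations by
\[
q_Y(U)=\kappa_Y\cdot\FM_Y(\{y\text{ with }[y]\in U\text{ and }
\iota(y,\gamma_Y)\le1\}).
\]

\begin{lemma}\label{lem-two-sided}
As $L\to\infty$, the measures
\[
\frac1{L^{h_Y}}\sum_{\phi\in\PMap(Y)}
\delta_{\frac1L(\phi^{-1}\gamma_Y,\,\phi\gamma_Y)}
\]
converge to a measure $\FN_Y$ on $\ML(Y)^2$. Both marginals of $\FN_Y$ equal
$c_Y\FM_Y$, and its image under $(x^-,x^+)\mapsto([x^-],x^+)$ is
$q_Y\otimes\FM_Y$.
\end{lemma}

\begin{proof}
The measures are supported by pairs in $\CC_A(Y)^2$, for some compact $A$, with
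$\iota(x^-,\gamma_Y)=\iota(x^+,\gamma_Y)$. Both projections are proper on this
set, and both marginals converge to $c_Y\FM_Y$ by Theorem \ref{thm-mirzakhani}.
So the family is precompact, and every accumulation point $\FN$ has these
marginals. The equation $\iota(x^-,\gamma_Y)=\iota(x^+,\gamma_Y)$ also shows
that $\FN$ is determined by its image $\bar\FN$ under
$(x^-,x^+)\mapsto([x^-],x^+)$.

Let $\chi\in\PMap(Y)$, and suppose that $\frac1{L_n}\phi_n^{-1}\gamma_Y$
converges to a uniquely ergodic lamination $x^-$. Every accumulation point of
$\frac1{L_n}(\chi\phi_n)^{-1}\gamma_Y=\frac1{L_n}\phi_n^{-1}(\chi^{-1}\gamma_Y)$
is a non-zero lamination which does not meet $x^-$, and is thus a multiple of
$x^-$. Almost every $x^-$ is uniquely ergodic. So reindexing the sum by
$\phi\mapsto\chi\phi$ shows that $\bar\FN$ is invariant under
$([x^-],x^+)\mapsto([x^-],\chi x^+)$.

For a Borel set $U$, the measure $\bar\FN(U\times\cdot)$ is therefore invariant
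and bounded by $c_Y\FM_Y$. By ergodicity it equals $q(U)\FM_Y$ for some number
$q(U)$. Using the first marginal to compute the $\FN$-measure of
$\{[x^-]\in U,\ \iota(x^\pm,\gamma_Y)\le1\}$, we get $q(U)=q_Y(U)$. Hence the
accumulation point is unique.
\end{proof}

\begin{prop}\label{prop-stabilizer}
Let $\rho$ be a gauge. Then $|B^\rho(L)|\sim a_\rho L^h$ for some $a_\rho>0$.
If $h\ge4$, then for every simple curve $\beta$ the following hold.
\begin{enumerate}
\item $|G_\beta\cap B^\rho(L)|\sim b_\beta(\rho)L^{h-1}$ for some
$b_\beta(\rho)>0$.
\item Only $o(L^{h-1})$ of these elements have finite order, or fix a given
simple curve $\beta'\ne\beta$.
\item If $\rho$ is of type {\rm(I)}, then
\[
b_\beta(\rho)=\kappa_\beta\cdot\FM_\beta(\{\iota(\cdot,\gamma_0)\le1\})
\cdot\FM_\beta(\{F\le1\}),
\]
where $\kappa_\beta>0$ depends only on the topological type of $\beta$.
\end{enumerate}
\end{prop}

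\begin{proof}
We begin with the statements about $\beta$, and allow constants to depend on
$\beta$ and $\rho$. Write $\gamma_j=\gamma_{Y_j}$ and $\gamma=\sum\gamma_j$. Let
$G^0\subset G_\beta$ be the finite index subgroup which fixes each puncture and
each side of $\beta$. Cutting along $\beta$ gives an exact sequence
\cite[Chapter 3]{FM}
\[
1\to\langle D_\beta\rangle\to G^0\to\prod_j\PMap(Y_j)\to1.
\]
Fix a pants decomposition containing $\beta$ and a simple curve $\alpha_0$
crossing $\beta$. For $\phi\in G^0$ set
$\tau(\phi)=\lfloor t_\beta(\phi\alpha_0)/\iota(\alpha_0,\beta)\rfloor$. By (F4)
we have $\tau(D_\beta\phi)=\tau(\phi)+1$, and
\begin{equation}\label{eq-twist}
|t_\beta(\phi\alpha)|=\iota(\alpha,\beta)\,|\tau(\phi)|+O_\alpha(1)
\qquad\text{for every simple curve }\alpha.
\end{equation}
In particular, $\phi\mapsto((\phi|_{Y_j})_j,\tau(\phi))$ is a bijection from
$G^0$ to $\prod\PMap(Y_j)\times\BZ$. Set
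\[
\Phi(\phi)=\big((\phi^{-1}\gamma_j,\phi\gamma_j)_j,\ \tau(\phi)\big).
\]
Since $\sum h_j+1=h-1$, Lemma \ref{lem-two-sided} gives
\begin{equation}\label{eq-product}
\lim_{L\to\infty}\frac1{L^{h-1}}\sum_{\phi\in G^0}\delta_{\frac1L\Phi(\phi)}
=\FN:=\prod_j\FN_{Y_j}\times dt,
\end{equation}
where $t$ ranges over $\BR$. The measure $\FN$ is homogeneous of degree $h-1$.

For $z=((x_j^-,x_j^+)_j,t)$ write $|z|=\sum\ell(x_j^-+x_j^+)+|t|$. We claim that
\begin{equation}\label{eq-proper}
\|\phi\|\asymp|\Phi(\phi)|\qquad\text{for }\phi\in G^0.
\end{equation}
The bound $|\Phi(\phi)|\lesssim\|\phi\|$ follows from (F1). For the other bound,
note that $\ell\asymp\iota(\cdot,\beta+\gamma)+|t_\beta|$ on $\ML(\Sigma)$,
because both sides are continuous, homogeneous and positive away from $0$. Apply
this to $\phi(\alpha)$ for each component $\alpha$ of $\omega$, and use
\eqref{eq-twist} and $\iota(\phi\alpha,\gamma)=\iota(\alpha,\phi^{-1}\gamma)$.

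For $\FN$-almost every $z$, all the $x_j^\pm$ are uniquely ergodic in $Y_j$ and
$t\ne0$. For such a $z$ define
\[
W_z=\sum_j\frac{\iota(\cdot,x_j^-)}{\iota(\gamma_j,x_j^-)}\,x_j^+
+|t|\,\iota(\cdot,\beta)\,\beta.
\]
We show that $\frac1{L_n}\Phi(\phi_n)\to z$, with $L_n\to\infty$, implies
$\phi_n/L_n\to W_z$. Let $\alpha$ be a simple curve. By \eqref{eq-proper} the
sequence $\frac1{L_n}\phi_n(\alpha)$ is precompact; let $y$ be an accumulation
point. Then $\iota(y,\beta)=0$ and
$\iota(y,x_j^+)=\lim\iota(\alpha,\gamma_j)/L_n^2=0$. So
$y=\sum c_jx_j^++c\beta$ for some $c_j,c\ge0$. We have
\[
c_j\,\iota(x_j^+,\gamma_j)=\iota(y,\gamma_j)
=\lim\frac{\iota(\alpha,\phi_n^{-1}\gamma_j)}{L_n}=\iota(\alpha,x_j^-),
\]
and $\iota(x_j^+,\gamma_j)=\iota(x_j^-,\gamma_j)$. Also
$c=|t_\beta(y)|=|t|\,\iota(\alpha,\beta)$ by \eqref{eq-twist}. Hence
$y=W_z(\alpha)$, as required.

Now let $\chi$ run over representatives of $G_\beta/G^0$. By Lemma
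\ref{lem-gauge}, for almost every $z$ we have
$\rho(\chi\phi_n)/L_n\to\rho(\chi W_z)$ whenever
$\frac1{L_n}\Phi(\phi_n)\to z$. The function $z\mapsto\rho(\chi W_z)$ is
homogeneous of degree one, so its level sets are $\FN$-null. By
\eqref{eq-proper}, it is comparable to $|z|$ almost everywhere, and the points
$\frac1L\Phi(\phi)$ with $\rho(\chi\phi)\le L$ stay in a compact set. The
continuous mapping theorem, applied to \eqref{eq-product}, now gives (1) with
\[
b_\beta(\rho)=\sum_\chi\FN(\{z\text{ with }\rho(\chi W_z)\le1\})\in(0,\infty).
\]

If every $\chi\phi_n$ fixes $\beta'$, then $W_z(\beta')=0$. For almost every $z$
this fails, since $\beta'$ meets either $\beta$ or some $x_j^-$. So the elements
fixing $\beta'$ number $o(L^{h-1})$. Next, $D_\beta$ is central in $G_\beta$, so
each coset of $\langle D_\beta\rangle$ contains at most one element of finite
order. By \eqref{eq-proper}, only $O(L^{h-2})$ cosets meet $B^\rho(L)$. This
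proves (2).

For (3) we compute the image of $\FN$ under $z\mapsto W_z(\gamma_0)$. By Lemma
\ref{lem-two-sided}, the $j$-th summand is distributed according to $\FM_{Y_j}$
times
\[
\int\Big(\frac{\iota(\gamma_j,y)}{\iota(\gamma_0,y)}\Big)^{h_j}dq_{Y_j}([y])
=\kappa_{Y_j}\cdot\FM_{Y_j}(\{\iota(\cdot,\gamma_0)\le1\}).
\]
The weight of $\beta$ is distributed according to $2/\iota(\gamma_0,\beta)$
times Lebesgue measure on $\BR_{\ge0}$. On the other hand, integrating
$e^{-\iota(\cdot,\gamma_0)}$ over $Z_\beta$ gives
\[
(h-1)!\cdot\FM_\beta(\{\iota(\cdot,\gamma_0)\le1\})
=\frac1{\iota(\gamma_0,\beta)}\prod_jh_j!\cdot
\FM_{Y_j}(\{\iota(\cdot,\gamma_0)\le1\}).
\]
Since $\FM_\beta$ is invariant under $G_\beta$, all the cosets contribute
equally. We get (3) with
\[
\kappa_\beta=2\,[G_\beta:G^0]\,(h-1)!\,\prod_j\frac{\kappa_{Y_j}}{h_j!}.
\]

Finally, the asymptotics for $|B^\rho(L)|$ follow, for any $h>0$, from the
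proof of (1). One takes $G^0=\PMap(\Sigma)$ and $Y_1=\Sigma$, and omits
$\beta$, $\tau$ and $t$.
\end{proof}

\section{Proofs of the theorems}

All the results in the introduction will follow from one statement about
gauges.

\begin{theorem}\label{thm-gauges}
Let $\rho$ be a gauge. If $h\ge4$, then
\[
\lim_{L\to\infty}\frac{|B^\rho(L)\cap\CR|}{L^{h-1}}=\sum_\beta b_\beta(\rho)
\in(0,\infty),
\]
and all but $o(L^{h-1})$ elements of $B^\rho(L)\cap\CR$ have infinite order and
fix a simple curve. If $h=2$, then $|B^\rho(L)\cap\CR|\sim b_\rho L\log L$ for
some $b_\rho>0$.
\end{theorem}

\begin{proof}
Suppose that $h\ge4$, and fix $T\ge1$. Each $G_\beta$ is contained in $\CR$. By
Proposition \ref{prop-stabilizer},
\[
\Big|B^\rho(L)\cap\bigcup_{\ell(\beta)\le T}G_\beta\Big|
=\Big(\sum_{\ell(\beta)\le T}b_\beta(\rho)+o(1)\Big)L^{h-1},
\]
and only $o(L^{h-1})$ of these elements have finite order. Since
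$\rho\asymp_\rho\|\cdot\|$, Proposition \ref{prop-tail} shows that, for large
$L$, the set $B^\rho(L)\cap\CR$ has $O_\rho(L^{h-1}/T)$ other elements. So the
lower and upper limits of $L^{1-h}|B^\rho(L)\cap\CR|$ are finite, and both lie
between
\[
\sum_{\ell(\beta)\le T}b_\beta(\rho)
\qquad\text{and}\qquad
\sum_{\ell(\beta)\le T}b_\beta(\rho)+O_\rho\Big(\frac1T\Big).
\]
Letting $T\to\infty$ proves both claims.

Suppose now that $h=2$. Then $\ML(\Sigma)=\BR^2/\{\pm1\}$, simple curves are
primitive integer vectors, and $\iota$ is a multiple of $|\det|$. The group
$\Map(\Sigma)$ acts through a surjection onto $\PSL_2\BZ$ whose kernel has
finite order $e$, and $\|\phi\|$ is comparable to the norm of the corresponding
matrix. The set $\CR$ is the preimage of the set of non-hyperbolic elements.

An elliptic element of norm $O(L)$ moves a base point of the hyperbolic plane
by at most $2\log L+O(1)$. Its fixed point is then within $\log L+O(1)$ of the
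base point. So there are $O(L)$ such elements.

Each parabolic element is of the form $v\mapsto v+n\det(d,v)d$ for a unique
integer $n\ne0$ and a primitive vector $d$, unique up to sign. Its norm is
comparable to $|n||d|^2$. For $u\in\BR^2$ set $W_u=|\det(\cdot,u)|\,u$ and
$H(u)=\rho(W_u)$. The function $H$ is continuous, homogeneous of degree two, and
positive away from $0$. If $|n||d|^2\to\infty$ and $d/|d|\to u$, then the
corresponding mapping classes satisfy $\phi/(|n||d|^2)\to W_u$. By Lemma
\ref{lem-gauge} and compactness, $\rho(\phi)=(1+o(1))|n|H(d)$ as
$\|\phi\|\to\infty$. The number of pairs $\pm d$ with $H(d)\le x$ is asymptotic
to $\frac3{\pi^2}\operatorname{area}(\{H\le1\})\,x$. By partial summation, the
number of mapping classes with $|n|H(d)\le L$ is
\[
2e\sum_{\pm d}\Big\lfloor\frac L{H(d)}\Big\rfloor
\sim\frac{6e}{\pi^2}\operatorname{area}(\{H\le1\})\cdot L\log L.\qedhere
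\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-currents}]
Apply Theorem \ref{thm-gauges} to the gauge $\rho(\phi)=F(\phi\gamma_0)$, and
use Proposition \ref{prop-stabilizer} (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main} and Corollary \ref{kor-teich}]
The function $\rho_{\sigma,\eta}$ is a gauge of type (I), with $\gamma_0=\sigma$
and $F=\iota(\cdot,\eta)$. Write $\ell_\Sigma$ for hyperbolic length and $\Ext$
for extremal length. The formulas of Thurston \cite{Thurston} and Kerckhoff
\cite{Kerckhoff} state that
\[
\rho_{\Lip}(\phi)=\max_\lambda\frac{\ell_\Sigma(\phi\lambda)}{\ell_\Sigma(\lambda)}
\qquad\text{and}\qquad
e^{d_{\mathcal T}(\phi(X),X')}
=\max_\lambda\frac{\sqrt{\Ext_{X'}(\phi\lambda)}}{\sqrt{\Ext_X(\lambda)}}.
\]
So both of these functions are gauges of type (II). For $X=X'=\Sigma$ the second
one is $\sqrt{\rho_K}$. Theorem \ref{thm-main} now follows from Proposition
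\ref{prop-stabilizer} and Theorem \ref{thm-gauges}. So does the corollary, with
$L=e^R$, because the elements of finite order do not affect the asymptotics.
\end{proof}

\end{document}
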